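\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\hit}{hit}
\newcommand{\Mix}{\textsc{Mix}}
\newcommand{\Publish}{\textsc{Publish}}
\newcommand{\Fetch}{\textsc{Fetch}}
\newcommand{\Collect}{\textsc{Collect}}

\begin{document}

\title{Optimal Rumor Spreading under Any-Time Crash Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ fully connected synchronous processors holds a rumor, and an adversary who sees everything may crash processors at any time. Every survivor has to learn the rumors of all survivors. For every constant $p>0$ we give a deterministic protocol for this gossip problem that
(i) runs in $O(\log n)$ rounds,
(ii) sends $O(n)$ messages whenever at least $pn$ processors survive, and
(iii) is correct for any number of crashes.
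The number of messages is optimal, and so is the number of rounds among protocols with $O(n)$ messages. For a linear number of crashes, the best previous protocols with near-linear communication used $O(\log^2 n)$ rounds and $O(n\log^2 n)$ messages.

We also show that $O(\log n)$ rounds and $O(n\log^4 n)$ messages suffice for an arbitrary number of crashes. With this many messages, $O(\log^3 n)$ rounds were known.
\end{abstract}

\section{Introduction}

In a complete network without faults, information can be disseminated in logarithmic time with a linear number of messages. A basic question of fault-tolerant communication is which kinds of failures can be tolerated at the same cost. Crashes that occur before the protocol starts can be. We show that the same is true for crashes that occur \emph{at any time} and are chosen by an \emph{adaptive} adversary, even when every node has a rumor of its own.

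\subsection{Previous Results}

We write $f$ for the number of crashes to be tolerated.

\paragraph{Initial Failures:}
Gasieniec and Pelc~\cite{GP96} and Diks and Pelc~\cite{DP00} studied the spreading of one rumor when all faulty nodes are dead from the start. For a constant fraction of faults, \cite{DP00} achieves $O(\log n)$ rounds and $O(n)$ messages. Doerr, Doerr, Moran, and Moran~\cite{DDMM} obtained these bounds with a much simpler randomized protocol and asked about any-time failures.

These are whispering protocols, in which a node has one partner per round. An adaptive adversary delays any such protocol for $\Omega(f)$ rounds by crashing the partners of a single node (see also~\cite{CKO23}). Work on adaptive crashes therefore lets a node address many others in one round and charges for each message. A single known source can then inform everybody directly, and the central problem becomes \emph{gossip}, in which all nodes are sources.

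\paragraph{Any-Time Failures:}
Chlebus and Kowalski~\cite{CK06a} introduced crash-tolerant gossip in 2002. For $n-f=\Omega(n)$ they solved it deterministically in $O(\log^2 f)$ rounds with $O(n\log^2 f)$ messages. They also showed that for $f=\Omega(n)$, protocols with $n\log^{O(1)}n$ messages need $\Omega(\log n/\log\log n)$ rounds. Chlebus, Kowalski, and Olkowski~\cite{CKO23} achieved $O(\log n\log f)$ rounds and $O(n+f\log n\log f)$ messages for $f<n/5$. This number of messages is linear for $f=O(n/\log^2 n)$.

For arbitrary $f<n$, Georgiou, Kowalski, and Shvartsman~\cite{GKS05} used $O(\log^2 n)$ rounds and $O(n^{1+\varepsilon})$ messages, and Chlebus and Kowalski~\cite{CK06b} used $O(\log^3 n)$ rounds and $O(n\log^4 n)$ messages. Hajiaghayi, Kowalski, and Olkowski~\cite{HKO22} reduced the number of bits, again with $O(\log^3 n)$ rounds.

Randomized protocols were studied by Alistarh, Gilbert, Guerraoui, and Zadimoghaddam~\cite{AGGZ10} in an extension of the random phone call model. They use $O(n)$ messages against an oblivious adversary and $O(n\log^3 n)$ against an adaptive one. They also show that, in their model, tolerating a large number of adaptive crashes takes a superlinear number of messages.

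\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every constant $p\in(0,1)$ there is a deterministic gossip protocol that is correct for any number of crashes, runs in $O(\log n)$ rounds, and sends $O(n)$ messages in every execution with at least $pn$ survivors.
\end{theorem}

\begin{theorem}\label{thm:any}
There is a deterministic gossip protocol that, for any number of crashes, runs in $O(\log n)$ rounds and sends $O(n\log^4 n)$ messages.
\end{theorem}

Gossip needs $n$ messages even without crashes, and with $O(n)$ messages it needs $\Omega(\log n)$ rounds (Lemma~\ref{lem:lower}). Theorem~\ref{thm:main} is thus optimal. Table~\ref{tab} compares the bounds.

\begin{table}[t]
\centering
\begin{tabular}{llll}
 & crashes & rounds & messages\\ \hline
\cite{CK06a} & any constant fraction & $O(\log^2 n)$ & $O(n\log^2 n)$\\
\cite{CKO23} & $f<n/5$ & $O(\log n\log f)$ & $O(n+f\log n\log f)$\\
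Theorem~\ref{thm:main} & any constant fraction & $O(\log n)$ & $O(n)$\\ \hline
\cite{GKS05} & any number & $O(\log^2 n)$ & $O(n^{1+\varepsilon})$\\
\cite{CK06b} & any number & $O(\log^3 n)$ & $O(n\log^4 n)$\\
Theorem~\ref{thm:any} & any number & $O(\log n)$ & $O(n\log^4 n)$\\ \hline
\end{tabular}
\caption{Deterministic gossip protocols tolerating any-time crashes.}\label{tab}
\end{table}

As usual for gossip, we count messages and not bits. Besides the rumors, our messages carry polynomially many bits. The protocols use fixed tables whose existence is proved by the probabilistic method, and the constants are very large. The proof of Theorem~\ref{thm:main} has four parts.

\paragraph{Spreading Most of the Rumors (Section~\ref{sec:most}):}
With $O(n)$ messages, a typical node can act only $O(1)$ times. We let the members of a group act one after the other. Each finds the knowledge of its surviving predecessors by a constant number of pointer jumps. This gives a protocol that spreads all but a small constant fraction of the rumors. Such a \emph{chain} plays the role of a depth-robust graph~\cite{EGS75}. Those graphs cannot have constant degree~\cite{Val77}, but a chain can, because its edges are chosen adaptively.

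\paragraph{Reducing the Number of Missing Rumors (Section~\ref{sec:collect}):}
Repeating that protocol costs $\Theta(n)$ messages for each constant-factor gain. We gain a power of $\log n$ at the same cost by storing blocks of rumors in caches that repair themselves. A search that took long pays for new copies. After this, at most $n/\log^4 n$ nodes are unaccounted for.

\paragraph{Gossip among the Remaining Nodes (Section~\ref{sec:few}):}
These nodes can afford a polylogarithmic overhead, but almost all of them may crash. As in~\cite{GKS05,CK06b}, they move through ever denser expanders. The new point is that late stages have few active nodes, which can therefore flood on a power of the expander. The stage lengths then form a harmonic series. This part also proves Theorem~\ref{thm:any}.

\paragraph{Returning the Last Rumors (Section~\ref{sec:main}):}
The remaining nodes finally pass their rumors to everybody else. To do so with $O(n)$ messages, they keep their joint sending rate at $\Theta(n/\log n)$ for $\Omega(\log n)$ rounds, however many of them are still alive.

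\section{Preliminaries}

Logarithms are to base $2$, and $\ln$ is the natural logarithm. A power of two may have a negative exponent. The nodes have IDs $[n]=\{1,\dots,n\}$, known to all. We assume that $n$ is a power of two, since adding IDs that are crashed from the start at most halves $p$. We also assume that $n$ is sufficiently large in terms of all constants. For smaller $n$, everybody sends to everybody.

\subsection{Gossip Protocols}

All nodes start together and work in synchronous rounds. In a round, a node may send messages to any set of nodes, and it receives all messages sent to it. When a node crashes, an arbitrary subset of its messages of that round is delivered, and it takes no further action. All messages are counted, including those of nodes that crash. The \emph{survivors} of a procedure are the nodes alive at its end. A protocol solves \emph{gossip} if at its end every survivor knows the rumor of every survivor.

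Our protocols are organized in \emph{steps} of two rounds. In the first round nodes \emph{call} other nodes, and in the second all calls are answered. A call between two nodes that are alive at the end of the step succeeds in both directions. An unanswered call proves that the callee has crashed. A node knows the \emph{status} of $v$ if it knows the rumor of $v$ or knows that $v$ has crashed.

Besides statuses, nodes create some auxiliary items, polynomially many in total. Every message carries all items known to its sender. Hence \emph{a node that knows an item knows everything its creator knew when creating it}. Each procedure has a fixed length and uses its own auxiliary items.

The next bound sharpens that of~\cite{CK06a} when the number of messages is linear. It uses the usual convention that a rumor can be learned only from a message containing it.

\begin{lemma}\label{lem:lower}
If a protocol solves gossip in $T$ rounds with at most $M$ messages whenever at most $f$ nodes crash, where $1\le f<n$, then $(1+M/f)^T\ge n-f$.
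\end{lemma}

\begin{proof}
After each round, crash the $\lfloor f/T\rfloor$ live nodes that received the most messages in it. If $m_r$ messages were sent in round $r$, each remaining node received at most $m_rT/f$ of them. So the largest number of rumors known to a live node grows by a factor of at most $1+m_rT/f$. By the AM--GM inequality, the product of these factors is at most $(1+M/f)^T$.
\end{proof}

\subsection{Reminder: Chernoff's Bounds}

If $X$ is a sum of independent $[0,1]$-valued variables and has mean $\mu$, then
\[
\Pr[X\le\mu/2]\le e^{-\mu/8},\qquad \Pr[X\ge \mu+x]\le e^{-x/3}\quad\text{for }x\ge\mu .
\]
Let $Y$ be a sum of at most $n$ independent geometric variables with success probabilities at least $q$. The first bound, applied to $\lfloor 33n/q\rfloor$ trials, gives
\begin{equation}\label{eq:geo}
\Pr[Y>33n/q]\le e^{-4n}.
\end{equation}

\subsection{Lists and Expanders}

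As in~\cite[Section 5]{DDMM}, we fix random choices in advance by a union bound over sets of nodes. For a sequence $L$ of nodes, let $\hit(L,X)$ be the first position of $L$ that holds an element of $X$.

\begin{lemma}\label{lem:lists}
There are sequences $L_v$, $v\in[n]$, such that $\sum_v\hit(L_v,X)\le 33n^2/|X|$ for every nonempty $X\subseteq[n]$.
\end{lemma}

\begin{proof}
Choose all entries independently and uniformly, and apply~\eqref{eq:geo} to each of the fewer than $2^n$ sets $X$.
\end{proof}

A graph is \emph{$k$-joined} if any two sets of at least $k$ vertices intersect or are connected by an edge. By the expander mixing lemma~\cite{HLW06}, for every $\kappa>0$ there is a $d(\kappa)$ such that $\kappa m$-joined graphs on $m$ vertices with maximum degree at most $d(\kappa)$ exist for all large $m$. The following pruning argument is standard; compare~\cite{FP87,Upf94}.

\begin{lemma}\label{lem:core}
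Let $a$ and $k$ be positive integers. Every vertex set $Y$ of a $k$-joined graph has a subset $Y'$ with $|Y\setminus Y'|<(2a+3)k$ such that every $X\subseteq Y'$ with $|X|\le k$ has at least $a|X|$ neighbors in $Y'\setminus X$.
\end{lemma}

\begin{proof}
If $|Y|<(2a+3)k$, take $Y'=\emptyset$. Otherwise let $Z\subseteq Y$ be a largest set of size at most $2k$ with at most $a|Z|$ neighbors in $Y\setminus Z$. At least $k$ vertices of $Y\setminus Z$ have no neighbor in $Z$, so $|Z|<k$. Take $Y'=Y\setminus Z$. A set $X$ violating the claim could be added to $Z$.
\end{proof}

Let $\Lambda$ be the power of two with $32\log n\le\Lambda<64\log n$. For a multigraph $G_q$ with loops, let $e_q(X,Y)$ be the sum, over all $(x,y)\in X\times Y$, of the multiplicity of the edge $xy$.

\begin{lemma}\label{lem:mixing}
For every power of two $q$ there is a multigraph $G_q$ on $[n]$ such that for all $X,Y\subseteq[n]$,
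\begin{equation}\label{eq:mix}
\tfrac q2|X||Y|-\Lambda(|X|+|Y|)\le e_q(X,Y)\le 2q|X||Y|+\Lambda(|X|+|Y|).
\end{equation}
In particular, $G_q$ is $k$-joined if $qk\ge8\Lambda$. For $q\ge1$, all edges and loops have multiplicity $q$.
\end{lemma}

\begin{proof}
The case $q\ge 1$ is trivial. For $q<1$, include each edge and loop independently with probability $q$. Then $e_q(X,Y)/2$ is a sum of independent $[0,1]$-valued variables. Each inequality fails with probability at most $\exp(-\Lambda(|X|+|Y|)/8)\le n^{-5(|X|+|Y|)}$, and a union bound over nonempty $X,Y$ proves~\eqref{eq:mix}. For joinedness, apply~\eqref{eq:mix} to sets of size $\lceil k\rceil$.
\end{proof}

\section{Spreading Most of the Rumors}\label{sec:most}

\subsection{Chains}

A \emph{chain} is a sequence $v_1,\dots,v_T$ of nodes, possibly with repetitions, together with a positive integer $K$. It works in $T$ consecutive \emph{turns}. In turn $t$, node $v_t$ sets $a=t-1$ and does the following in each of $K$ steps.
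\begin{quote}
If $a>0$, call $v_a$. If it answers, replace $a$ by the pointer $\pi_a$ that it stored in turn $a$. Otherwise replace $a$ by $a-1$.
\end{quote}
Then $v_t$ stores $\pi_t=a$. The turn ends with a fixed number of steps of other work. We call turn $t$ \emph{surviving} if $v_t$ is a survivor, and \emph{good} if in addition $\pi_t=0$.

\begin{lemma}\label{lem:chain}
After the first $K$ steps of a good turn $t$, node $v_t$ knows, for every surviving turn $j<t$, all that $v_j$ knew at the end of turn $j$. At most $T/K$ surviving turns are not good.
\end{lemma}

\begin{proof}
By induction over the turns and their steps, $v_t$ has this knowledge for all surviving $j$ with $a<j<t$. This proves the first claim.

Let $\sigma(I)$ be the number of surviving turns in an interval $I$, and let $I_t=(\pi_t,t]$. We show by induction that $|I_t|\ge1+K\sigma(I_t)$ whenever a pointer $\pi_t>0$ is stored. The $K$ moves of $a$ cut $(\pi_t,t-1]$ into $K$ intervals. Each is either an earlier $I_a$ with $\pi_a>0$ or a single non-surviving turn, so each satisfies the inequality. Hence
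\[
|I_t|\ge 1+K+K\sigma((\pi_t,t-1])\ge1+K\sigma(I_t).
\]
Now take the last surviving turn $t$ that is not good, then the last such turn that is at most $\pi_t$, and so on. The corresponding intervals $I_t$ are disjoint and cover all such turns. Together they contain at most $T/K$ surviving turns.
\end{proof}

A chain can execute a sequential program that makes one call per step. A \emph{run} is the record of an initial part of an execution, and its length is its number of calls. If $\pi_t=0$ and $v_t$ knows no finished run, it takes a longest run it knows, possibly the empty one. It continues this run for $K$ calls or until the program finishes, and records the result as a new item. Crashes may cause several different runs to exist.

\begin{lemma}\label{lem:program}
There is a run, of some length $\ell$, such that in all but $(T+\ell)/K$ surviving turns the acting node ends up knowing a finished run.
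\end{lemma}

\begin{proof}
Suppose that $g$ good turns end without a finished run. By Lemma~\ref{lem:chain}, each of them records a run at least $K$ longer than the previous one did. The last of these runs has length $\ell\ge Kg$. At most $T/K$ surviving turns are not good.
\end{proof}

\subsection{Almost-Everywhere Gossip}

\begin{lemma}\label{lem:mix}
For every constant $\eta\in(0,1)$ there are a constant $\gamma\in(0,1)$ and a procedure \Mix, using $O(\log n)$ rounds and $O(n)$ messages, with the following property. For all but $\eta n$ survivors $v$, at least $\gamma n$ survivors learn everything that $v$ knew at the start.
\end{lemma}

We connect chains by an expander. The set of chains that are working changes from turn to turn, so we measure progress by a potential that averages over all sources.

\begin{proof}
Let $\kappa\le\eta^2/96$ be a constant power of two, $d=d(\kappa)$, and $K=\lceil24/\eta\rceil$. Let $T$ be the least power of two with $T\ge(4d/\kappa)\ln(1+n)$. Split the nodes into $m=n/T$ groups of size $T$, and fix a $\kappa m$-joined graph of maximum degree at most $d$ on the groups. Each group runs a chain of length $3T$ that lists its members three times over. In each turn of the middle third, the acting node finishes by calling the acting nodes of the neighboring groups. This takes $O(\log n)$ rounds and $O(n)$ messages.

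Call a group \emph{strong} if it has at least $\eta T/4$ survivors. As $3T/K\le\eta T/8$, a strong group has at least $\eta T/8$ good turns in each third. For a turn $t$ in the middle third, let $Y_t$ be the set of strong groups in which it is good. Let $Y_t'$ be given by Lemma~\ref{lem:core} with $a=1$ and $k=\kappa m$.

For the analysis, say that each group has initially \emph{heard of} itself only. In turn $t$, each $B\in Y'_t$ hears of all groups of which its neighbors in $Y_t'$ had heard before. By Lemma~\ref{lem:chain}, once $B$ has heard of $A$, the node of every later good turn of $B$ outside the first third has the initial knowledge of all survivors of $A$.

Let $Z$ be the set of strong groups of which, in the end, at most $\kappa m$ groups have heard. Consider a survivor in a strong group outside $Z$. Counting good turns in the last third shows that its knowledge reaches at least $\kappa m\cdot\eta T/8$ survivors, so we put $\gamma=\kappa\eta/8$. Groups that are not strong contain at most $\eta n/4$ survivors. It remains to show that $|Z|T\le\eta n/2$.

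Let $Z_B$ be the set of groups in $Z$ of which $B$ has heard so far, and let
\[
\Phi=\sum_B\ln(1+|Z_B|)\le m\ln(1+n).
\]
Fix a turn $t$. Let $g_B$ be the uniform distribution on $Z_B$ before this turn, or $0$ if $Z_B$ is empty. For $A\in Z$ and $\theta\ge0$, the set $\{B\in Y'_t: g_B(A)>\theta\}$ has at most $\kappa m$ elements. So at least as many edges of $Y'_t$ leave it as it has elements. Integrating over $\theta$ and summing over $A\in Z$ gives
\[
\sum_{\text{edges }BB'\text{ in }Y'_t}\|g_B-g_{B'}\|_1\ \ge\ \sum_{B\in Y_t'}\|g_B\|_1\ \ge\ |Y'_t\cap Z| .
\]
Consider an edge $BB'$ for which $U=Z_B\cup Z_{B'}$ is nonempty. The $\ell_1$-distance from $g_B$ to the uniform distribution on $U$ is at most
\[
2\Bigl(1-\frac{|Z_B|}{|U|}\Bigr)\le4\,\frac{|U|-|Z_B|}{1+|U|}\le4\ln\frac{1+|U|}{1+|Z_B|},
\]
and likewise for $B'$. After the turn both groups have heard of all of $U$. So $\Phi$ grows by at least $|Y'_t\cap Z|/(4d)$. Summing over the middle third,
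\[
|Z|\,\eta T/8\le\sum_t|Y_t\cap Z|\le5\kappa mT+4dm\ln(1+n)\le6\kappa n .
\]
Hence $|Z|T\le48\kappa n/\eta\le\eta n/2$.
\end{proof}

\subsection{Reaching All Receivers}

\begin{theorem}\label{thm:publish}
For every constant $p\in(0,1)$ there is a procedure \Publish\ of $O(\log n)$ rounds with the following property. If at least $pn$ nodes survive, it sends $O(n)$ messages, and all but $pn/4$ survivors are \emph{speakers}: everything they knew at the start becomes known to all survivors.
\end{theorem}

\begin{proof}
Take \Mix\ and $\gamma$ for $\eta=p/4$, and let $\beta=p\gamma/4$. The procedure is as follows.
\begin{enumerate}\itemsep0pt
\item Run \Mix.
\item Every node calls its neighbors in a $\beta n$-joined graph of constant degree, and then creates a \emph{token} bearing its ID.
\item Run \Mix\ again. A node that now knows at least $\beta n$ tokens is \emph{certified}.
\item For $i=0,\dots,\lceil\log(33n/\beta)\rceil$, every node $v$ that has not yet been answered by a certified node calls the next $2^i$ entries of $L_v$.
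\end{enumerate}
Suppose that the knowledge of $v$ reaches $\gamma n$ survivors in the first \Mix. Any $\beta n$ creators of tokens were alive throughout the second part, and one of them is equal or adjacent to one of these survivors. So every certified node has the knowledge of $v$.

After the second \Mix, at least $pn/2$ tokens are known to $\gamma n$ survivors each. This gives $2\beta n^2$ pairs of a token and a survivor knowing it. Uncertified nodes account for at most $\beta n^2$ pairs, so the set $X$ of certified survivors has size at least $\beta n$. By Lemma~\ref{lem:lists}, every survivor reaches a certified node in the last part, which takes at most $2\sum_v\hit(L_v,X)\le66n/\beta$ calls.
\end{proof}

\section{Reducing the Number of Missing Rumors}\label{sec:collect}

\begin{theorem}\label{thm:collect}
For every constant $p\in(0,1)$ there is a procedure \Collect\ of $O(\log n)$ rounds with the following property. If at least $pn$ nodes survive, it sends $O(n)$ messages, and there is a set $S$ of at most $n/\log^4n$ nodes such that every survivor knows the status of every node outside $S$.
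\end{theorem}

Let $R$ be the largest power of two with $R^4\le\log n$. Split the nodes into $N=n/s$ \emph{blocks} of size $s=R^3$. A node \emph{knows} a block if it knows the status of each member. Theorem~\ref{thm:collect} follows by applying the next lemma 17 times, starting with $y=1$, because $\lfloor pR/4\rfloor^{17}\ge\log^4n$.

\begin{lemma}\label{lem:iteration}
For every positive integer $y$ there is a procedure of $O(\log n)$ rounds with the following property. Suppose that at least $pn$ nodes survive, and that initially all live nodes know all blocks outside some set $\mathcal B$ of at most $N/y$ blocks. Then $O(n)$ messages are sent, and in the end all survivors know all blocks outside some set of at most $4N/(pyR)$ blocks. The implied constants depend only on $p$.
\end{lemma}

We let $yR$ chains try to learn each missing block. Reading a block from its members takes $s$ calls, which is $R$ times more than a chain can afford on average. So chains leave copies for later chains, in proportion to the work they had to do themselves.

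\subsection{The Protocol}

The members of each block form a chain with parameter $K$, a constant chosen below. The $N$ chains are divided into $R$ \emph{shifts} of equal size. Each block has $y$ \emph{jobs}. For every job we make the following independent random choices.
\begin{itemize}\itemsep0pt
\item In each shift, the job is assigned to a uniformly random chain.
\item The job has $R^2$ \emph{caches}. A cache is a sequence of $R^2$ uniformly random nodes.
\item For each of these caches and each shift there is a \emph{sample sequence} of uniformly random entries of the cache.
\end{itemize}
The shifts work one after the other. The program of a chain goes through the jobs assigned to it. It skips a job if the acting node knows the block, and otherwise executes \Fetch:
\begin{enumerate}\itemsep0pt
\item \emph{Search.} Initially no cache of the job is marked. Sweep repeatedly over the unmarked caches, calling for each the next node of its sample sequence. If the callee answers and the block is still unknown, mark the cache. Stop as soon as the block is known, all caches are marked, or $s$ calls have been made.
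\item \emph{Read.} If the block is still unknown, call its $s$ members.
\item \emph{Fill.} Let $c$ be the number of calls in the first two parts. Call all entries of $\lceil c/R^2\rceil$ marked caches, or of all marked caches if there are fewer.
\end{enumerate}
After the last shift we run \Publish. The shifts take $R\cdot s\cdot2K=O(\log n)$ steps, and each node makes at most $2K$ calls in them. So the cost is as claimed, and we need to show that most programs finish.

\subsection{The Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:iteration}]
We first fix the random choices. Consider a set $W$ of at least $pn$ nodes and a set $\mathcal B$ of at most $N/y$ blocks. The at most $N$ jobs of these blocks are called \emph{open}. A cache is \emph{damaged} if fewer than $pR^2/2$ of its entries lie in $W$. We require the following for all such $W$ and $\mathcal B$.
\begin{enumerate}\itemsep0pt
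\item[(a)] The open jobs have at most $32n/(pR^2)$ damaged caches in total.
\item[(b)] The sum of $\hit(L,W)$ over all sample sequences $L$ of undamaged caches of open jobs is at most $66n/p$.
\item[(c)] For every set $U$ of at least $pN/2$ chains, at most $4N/(pyR)$ blocks have no job assigned to a chain in $U$.
\end{enumerate}
The open jobs have at most $n$ caches, each damaged independently with probability at most $e^{-pR^2/8}$. So (a) fails with probability at most $2^ne^{-4n}$. Given the caches, the sum in (b) consists of at most $NR^3=n$ independent geometric variables with success probabilities at least $p/2$. By~\eqref{eq:geo}, (b) fails with probability at most $e^{-4n}$. There are at most $4^n$ pairs $(W,\mathcal B)$. In (c), each block misses a given $U$ independently with probability at most $e^{-pyR/2}$. A union bound over $U$ and over sets of blocks shows that (c) fails with probability at most $4^Ne^{-2N}$. The total failure probability is $o(1)$, and we fix choices satisfying (a)--(c).

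Now consider an execution, and let $W$ be its set of survivors. For each chain select a run as in Lemma~\ref{lem:program}. Only open jobs are fetched. We claim that the selected runs have total length $O(n/p)$, with a constant independent of $K$. A \Fetch\ has $c\le2s$ and makes at most $2c+R^2\le5s$ calls. So the unfinished \Fetch\ operations at the ends of the runs contribute at most $5n$, and the terms $R^2$ of the finished ones contribute at most $NR\cdot R^2=n$. It remains to bound the sum of $c$ over the finished ones.

Fix an open job, and let $\delta$ be the number of its damaged caches. The selected runs fetch it at most once per shift. If $\delta>R^2/4$, the sum of $c$ for this job is at most $2sR<8R^2\delta$. So assume that $\delta\le R^2/4$.

For a finished \Fetch, let $h$ be the sum of $\hit(L,W)$ over the sample sequences of the undamaged caches for that job and shift. Its search makes at most $h$ calls to undamaged caches, because an answer either marks the cache or ends the search.

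Suppose that the search begins $j$ sweeps and leaves more than $2\delta$ caches unmarked. More than $\delta$ of them are undamaged. None of these gave an answer in the first $j-1$ sweeps, so $h\ge\delta j$. Hence at most $h$ calls go to damaged caches too. As not all caches are marked, the block is read only if the search made $s$ calls. Therefore $c\le4h$.

Call the remaining finished \Fetch\ operations \emph{expensive}. Such an operation leaves at most $2\delta$ caches unmarked. It thus marks at least $R^2/2\ge2R\ge\lceil c/R^2\rceil$ caches, and fills at least $c/R^2$ of them. A cache filled in an earlier shift is never marked, since each of its entries that answers knows the block. So these fills are all new, and at most $2\delta$ caches were filled before the last expensive operation. The sum of $c$ over the expensive operations of the job is therefore at most $2R^2\delta+2s$.

Summing over the open jobs and using (a) and (b), we obtain
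\[
\sum c\le4\cdot\frac{66n}{p}+8R^2\cdot\frac{32n}{pR^2}+2sN=O(n/p),
\]
which proves the claim.

By Lemma~\ref{lem:program}, all but $O(n/(pK))$ survivors know a finished run of their chain. Choose $K$ so that this number is at most $pn/4$. Then at least $pn/2$ speakers of the concluding \Publish\ know all blocks assigned to their chains. They lie in at least $pN/2$ chains, and (c) completes the proof.
\end{proof}

\section{Gossip among the Remaining Nodes}\label{sec:few}

In this section any number of nodes may crash. There is a set $P$ of \emph{participants}, and each node knows whether it belongs to $P$. Every participant $v$ has an \emph{address list} $S'_v$ with
\[
P\subseteq S'_v\subseteq S,\qquad |S|\le b,
\]
where $b\le n$ is a commonly known power of two. The sets $P$ and $S$ need not be known. When a participant calls its $G_q$-neighbors, it calls only those in its address list. By~\eqref{eq:mix}, a set $X$ of participants doing so makes at most
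\begin{equation}\label{eq:cost}
e_q(X,S)\le2q|X|b+2\Lambda b
\end{equation}
calls.

\begin{theorem}\label{thm:few}
In $O(\log n)$ rounds and with $O(b\log^4n)$ messages, every surviving participant can learn the rumors of all surviving participants.
\end{theorem}

Theorem~\ref{thm:any} is the case $P=S=[n]$. We first split the participants into a few teams and then let the teams find each other.

\subsection{Forming Teams}

\begin{lemma}\label{lem:teams}
In $O(\log n)$ rounds and with $O(b\log^{3.5}n)$ messages, every surviving participant can join one of $O(\log n)$ numbered teams. When a node joins a team, it knows the rumors of all members of that team.
\end{lemma}

\begin{proof}
Let $Q$ be the least power of two with $Q^4\ge\log n$, and let $z=\lceil\log n/\log Q\rceil$. A live participant is \emph{active} until it joins a team. We work in stages $\ell=0,1,\dots$ and maintain that at most $x=b/Q^\ell$ nodes are active at the start of stage $\ell$. If $x<Q^3$, the active nodes call their entire address lists and form the last team. Otherwise let $k=x/Q^3$ and $q=8\Lambda/k$, so that $G_q$ is $k$-joined. Let $w$ be the largest power of two with $w\le\max\{1,\ell/10\}$. Each active node $u$ does the following.
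\begin{enumerate}\itemsep0pt
\item Call all $G_q$-neighbors. If more than $\Lambda Q^5$ active nodes answer, \emph{sit out} the stage. Otherwise let $\Gamma(u)$ consist of $u$ and the active nodes that answered.
\item Repeat $\log w$ times: call all nodes of $\Gamma(u)$, and add to $\Gamma(u)$ the sets $\Gamma(v)$ of those that answer and do not sit out.
\item Repeat $\lceil z/w\rceil$ times: call all nodes of $\Gamma(u)$.
\item Call all $G_q$-neighbors. Then create a \emph{receipt} listing the rumors known before this call.
\item Repeat part 3. Join team $\ell$ if at least $k$ known receipts of this stage list the rumor of $u$.
\end{enumerate}

Suppose that $u$ and $u'$ both join. Each knows the receipts of $k$ nodes, and those counted by $u$ list its rumor. As $G_q$ is $k$-joined, one of the creators counted by $u$ is equal or adjacent to one of those counted by $u'$. Both were alive throughout part 4. So the latter knew the rumor of $u$ when creating its receipt, and $u'$ knows it as well.

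Next we check the invariant. By~\eqref{eq:mix}, at most $(2qx^2+2\Lambda x)/(\Lambda Q^5)\le18x/Q^2$ nodes sit out. Let $Y$ be the set of the other nodes that are still active after the stage. Suppose that $|Y|\ge(2Q+3)k$. Then Lemma~\ref{lem:core}, with $a=Q$, gives a node $u\in Y$ with at least $k$ nodes within distance $z$ in $G_q[Y]$. After part 2, every $\Gamma(v)$ with $v\in Y$ contains the ball of radius $w$ around $v$ in $G_q[Y]$. So these $k$ nodes learn the rumor of $u$ in part 3, and $u$ gets their receipts in part 5. This contradicts $u\in Y$. Hence at most $18x/Q^2+(2Q+3)x/Q^3\le x/Q$ nodes remain active.

Since $\Lambda Q^5+1\le Q^{10}$, we always have $|\Gamma(u)|\le Q^{10w}\le Q^{\ell+10}$. Together with~\eqref{eq:cost}, this bounds the number of calls per step by $bQ^{10}=O(b\log^{2.5}n)$. There are at most $z+1$ stages, and stage $\ell$ takes $O(\log z+z/(\ell+1))$ steps. The total is $O(z\log z)=O(\log n)$ steps.
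\end{proof}

\subsection{Tracking the Size of a Shrinking Set}

A \emph{crowd} is a set of live participants that may lose members, by crashing or leaving, but never gains any. Each node knows whether it is a member. The following rule lets a crowd track its own size. It is closely related to local probing~\cite{CKS09} and local signalling~\cite{HKO22}. We analyze all levels together, so that no waiting time per level is needed.

Let $D\ge512\Lambda$ be a power of two. Every member has a \emph{guess}, initially $n$. In each \emph{iteration}, a member with guess $k$ does the following.
\begin{quote}
Call all $G_{D/k}$-neighbors. If fewer than $D$ answers come from members with guess at least $k$, halve the guess.
\end{quote}
Answers are counted with the multiplicity of the edge, and a node answers itself along a loop. In particular, a guess of $1$ is never halved. Guesses change, and members leave voluntarily, only at the end of an iteration. A member \emph{stays} in an iteration if afterwards it is still a member and has the same guess.

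\begin{lemma}\label{lem:crowd}
Each iteration uses $O(Db\log n)$ messages. If the crowd is nonempty at the end, then all but at most $11\log n$ iterations are \emph{steady} in the following sense. There is a $k$ such that at least $k/64$ members stay with guess $k$, and the crowd has at most $136k$ members at the start of the iteration.
\end{lemma}

\begin{proof}
Let $X$ be the set of members whose guess at some moment is less than $k$, for a power of two $k\le n$. When $u\in X$ halved its guess from $k$, it counted all neighbors in $X$ that did so in the same or a later iteration. Hence $e_{D/k}(X,X)\le2D|X|$, and~\eqref{eq:mix} gives $|X|\le8k$. Thus, for every possible guess $k$,
\begin{equation}\label{eq:levels}
\text{at most $16k$ members have a guess of at most $k$.}
\end{equation}
The message bound follows by summing~\eqref{eq:cost} over the $\log n+1$ guesses.

Let $\Psi$ be the sum of the guesses of all members. It never grows, and it lies between $1$ and $n^2$. So in all but $11\log n$ iterations it keeps at least $7/8$ of its value. We show that such an iteration is steady. Below, $\Psi$ and all guesses refer to its start. A member that does not stay loses at least half of its contribution, so the staying members contribute at least $3\Psi/4$.

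Let $A_k$ be the set of members with guess at least $k$, and let $B_k\subseteq A_k$ be the set of those staying with guess $k$. If $|A_k|\le k/4$, then
\[
D|B_k|\le e_{D/k}(B_k,A_k)\le \tfrac D2|B_k|+2\Lambda|A_k| ,
\]
and so $|B_k|\le4\Lambda|A_k|/D$. Since $\sum_kk|A_k|\le2\Psi$, these sets $B_k$ together contribute at most $\Psi/4$.

Let $k_0$ be the largest possible guess with $|A_{k_0}|>k_0/4$. It exists because $A_1\neq\emptyset$, and we have $\Psi\ge k_0^2/4$. By~\eqref{eq:levels}, guesses of at most $k_0/16$ contribute at most $k_0^2/16\le\Psi/4$. So the sets $B_k$ with $k_0/8\le k\le k_0$ contribute at least $\Psi/4$. For one of these at most four values, $k|B_k|\ge\Psi/16\ge k_0^2/64$, and hence $|B_k|\ge k/64$. Finally, the crowd has at most $|A_{2k_0}|+16k_0\le17k_0\le136k$ members.
\end{proof}

\subsection{Merging the Teams}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Form teams by Lemma~\ref{lem:teams}. A node that joins team $\ell$ creates a \emph{badge} of that team. For each $\ell$ we use two crowds: team $\ell$ itself, and the participants that know no badge of team $\ell$. A node leaves the second crowd when it learns such a badge. All $O(\log n)$ crowds run in parallel for $23\log n$ iterations with $D=512\Lambda$. This takes $O(b\log^4n)$ messages.

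Suppose that both crowds for $\ell$ are nonempty at the end. Then some iteration is steady for both. Let $k$ be the smaller of the two values given by Lemma~\ref{lem:crowd}. The two sets of staying members are disjoint and have at least $k/64$ elements each, and in one of them all guesses equal $k$. As $D/64\ge8\Lambda$, the graph $G_{D/k}$ is $(k/64)$-joined. So there is a successful call between the two sets. A staying member of the second crowd thus learns a badge, a contradiction.

Hence, if team $\ell$ has a survivor, every surviving participant knows one of its badges, and with it the rumors of the whole team.
\end{proof}

\section{Returning the Last Rumors}\label{sec:main}

\subsection{Sending at a Fixed Joint Rate}

The participants now have to reach the other nodes. One survivor alone would have to make $\Omega(n)$ calls, whereas many survivors must share this work with only a constant-factor loss.

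\begin{lemma}\label{lem:inject}
Consider the setting of Section~\ref{sec:few} with $b\le2n/\log^4n$, and let $p\in(0,1)$ be a constant. There is a procedure with $O(\log n)$ rounds and $O(n)$ messages such that, if some participant survives, every set of at least $pn/2$ survivors contains a node that receives a call from a participant.
\end{lemma}

\begin{proof}
All participants form one crowd and run $12\log n$ iterations with $D=\Lambda^2$. We add a second step to each iteration. A member that is alive after the first step is \emph{loud} if it got at most $1000D$ answers from members, whatever their guesses. In the second step, a loud member $u$ with guess $k$ calls the next $\lceil Cn/(k\log n)\rceil$ entries of $L_u$, where $C=10^4/p$.

The first steps take $O(Db\log^2n)=O(n)$ messages in total. For the second steps it suffices to show that, in each iteration, the sum of $1/k$ over the loud members is $O(1)$. Let $A'$ be the set of members alive after the first step. Those with guess $k>|A'|/4000$ contribute at most $4000$. For a smaller $k$, let $X$ be the set of loud members with guess $k$, and take $Y\subseteq A'$ of size $4000k$. By~\eqref{eq:mix},
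\[
2000D|X|-\Lambda(|X|+4000k)\le e_{D/k}(X,Y)\le1000D|X| ,
\]
so $|X|\le5k/\Lambda$. All these guesses together contribute at most $5(\log n+1)/\Lambda\le1$.

If some participant survives, at least $\log n$ iterations are steady. In such an iteration, let $k$ be as in Lemma~\ref{lem:crowd} and let $A$ be the crowd at its start. Let $X$ be the set of members that stay with guess $k$ and are not loud. Since $|A|\le136k$,
\[
1000D|X|\le e_{D/k}(X,A)\le272D|X|+272\Lambda k ,
\]
so $|X|\le k/128$. Thus at least $k/128$ loud members complete their calls, and together they advance by at least $Cn/(128\log n)$ entries.

In the end, the completely called prefixes of the lists $L_u$ have total length at least $Cn/128>66n/p$. By Lemma~\ref{lem:lists}, they cannot all avoid a set of $pn/2$ nodes.
\end{proof}

\subsection{The Protocol}

The set $S$ of Theorem~\ref{thm:collect} is not known to the nodes, and they have no time to agree on it. The second phase below gives them the weaker guarantee needed in Section~\ref{sec:few}.

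\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first assume that at least $pn$ nodes survive. Let $b$ be the least power of two with $b\ge n/\log^4n$. The protocol has four phases.
\begin{enumerate}
\item Run \Collect. Then each node creates a \emph{report} listing the nodes whose status it does not know.
\item Each node calls its neighbors in a $(pn/2)$-joined graph of constant degree, and then creates a \emph{confirmed} copy of its own report. Run \Publish. A node becomes a participant if it is listed in at least $pn/2$ of the confirmed reports it knows. Its address list is the union of all reports it knows, confirmed or not.
\item The participants run the protocol of Theorem~\ref{thm:few}.
\item The participants run the procedure of Lemma~\ref{lem:inject}. Then all nodes run \Publish.
\end{enumerate}

All reports, and hence all address lists, are contained in the set $S$ of Theorem~\ref{thm:collect}, which has size at most $b$. Let $u$ be a participant. At least $pn/2$ nodes whose reports list $u$ were alive after the calls that open phase 2. One of them is equal or adjacent to one of the at least $pn/2$ speakers of that phase. So a report listing $u$ is known to every node alive after phase 2, and $u$ is in all address lists. The assumptions of Section~\ref{sec:few} therefore hold. Each phase takes $O(\log n)$ rounds and $O(n)$ messages.

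Let $u$ be a survivor. It knows the confirmed reports of all speakers of phase 2. If $u$ is not a participant, one of these reports does not list it. That speaker knew the status of $u$, which can only be its rumor. So all survivors learn this rumor in phase 2.

If $u$ is a participant, every participant alive after phase 3 knows its rumor. By Lemma~\ref{lem:inject}, one of them calls a speaker of the last \Publish. Again all survivors learn the rumor.

It remains to make the protocol correct for any number of crashes. Let $\beta<p$ be the constant in the proof of Theorem~\ref{thm:publish}. Run the four phases with $\beta$ in place of $p$, and then run \Publish\ with $p$. Finally, every node that reached no certified node in this last \Publish\ calls all nodes.

This always takes $O(\log n)$ rounds. If at least $pn$ nodes survive, nobody makes the final calls, and $O(n)$ messages are sent. In general, a survivor that makes the final calls learns the rumors of all survivors directly. If a survivor does not make them, then some node was certified. So at least $\beta n$ nodes were alive after the four phases, which therefore solved gossip.
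\end{proof}

\section{Conclusions and Future Work}

As long as a constant fraction of the nodes survives, gossip under adaptive any-time crashes can be solved deterministically in $O(\log n)$ rounds with $O(n)$ messages, and neither bound can be improved without giving up the other. For an arbitrary number of crashes, logarithmic time is possible with a polylogarithmic message overhead.

Several questions remain. Our tables are not explicit, and our constants make the protocol one of purely theoretical interest, so a simple explicit protocol would be valuable. We do not know how many messages are needed for $O(\log n)$ rounds when only $o(n)$ nodes survive. Finally, Lemma~\ref{lem:lower} leaves room for $O(\log n/\log k)$ rounds with $kn$ messages. Theorem~\ref{thm:main} attains this order for a sufficiently large constant $k$, and we do not know whether it can be attained for all larger $k$.

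\end{document}
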